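# A short proof of the Kuo–Liang correspondence for generalized Lamé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuo and Liang proved that the non-even generalized Lamé equation with singularities at $0,\pm p$ has the same period monodromy as a classical Lamé equation. They also proved that a quotient of its spectral curve is the Lamé curve, compatibly with the addition maps. We derive both results directly from one first-order system, with the torus and $p$ fixed. The degrees of the addition maps follow from one application of the residue theorem.

## 1. The theorem

Let $\Lambda=\mathbb Z+\mathbb Z\tau$ with $\operatorname{Im}\tau>0$, and let $E=\mathbb C/\Lambda$. Write $\wp,\zeta,\sigma$ for the Weierstrass functions. Put $\omega_1=1$, $\omega_2=\tau$ and $\eta_j=\zeta(z+\omega_j)-\zeta(z)$. Fix an integer $n\ge1$ and a point $p$ with $2p\notin\Lambda$, and set
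$$N=n(n+1),\qquad f(z)=\wp(z)-\wp(p),\qquad \alpha=\frac{\wp''(p)}{4\wp'(p)}.$$
The generalized Lamé equation is $w''=qw$, where
$$q=N\wp(z)+\tfrac34\big(\wp(z+p)+\wp(z-p)\big)+T_1\big(\zeta(z+p)-\zeta(z)\big)+T_2\big(\zeta(z-p)-\zeta(z)\big)+B.\tag{1}$$
The classical Lamé equation $L(\widetilde B)$ is $y''=(N\wp+\widetilde B)y$.

The exponents of (1) are $-n,n+1$ at $0$ and $-\frac12,\frac32$ at $\pm p$. The equation is *log-free* if no local solution contains a logarithm. In that case the functions $f^{1/2}w$ are meromorphic on $\mathbb C$, with poles only on $\Lambda$.

The *period monodromy* is the action of the translations by $\omega_1,\omega_2$ on these functions. Equivalently, it is the monodromy of $w$ along cycles on which $f^{1/2}$ is single-valued, as in [KL]. For $L(\widetilde B)$ it is the action of the translations on the solutions themselves.

Section 3 recalls the definitions of the spectral curve $\Gamma:C^2=Q$, the addition map $s:\Gamma\to E$ (called $\sigma$ in [KL]), and the function $\kappa$. We use superscripts $(0)$ and $(1)$ for the two families in (a) below, and a tilde for the Lamé family.

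**Theorem.** *The following hold for all $\tau,n,p$ as above.*

**(a)** *Equation (1) is log-free for some $B$ if and only if*
$$(T_1+T_2)(T_1-T_2+2\alpha)=0,$$
*and $B$ is then unique. The log-free locus is thus the union of the even line $(A,-A)$ and the non-even line $(T-\alpha,T+\alpha)$, which meet at $(-\alpha,\alpha)$.*

**(b)** *The non-even equation with parameter $T$ has the same period monodromy as $L(\widetilde B)$, where*
$$\widetilde B=T^2-N\wp(p).\tag{2}$$
*In particular, for fixed $\widetilde B$, the non-even equations on both sheets of the double cover $T^2=N\wp(p)+\widetilde B$ form one isomonodromic family.*

**(c)** *We have $Q^{(1)}(T)=\widetilde Q(T^2-N\wp(p))$. Let $\widehat\Gamma$ be the quotient of $\Gamma^{(1)}$ by $(T,C)\mapsto(-T,C)$. Then $s^{(1)}$ and $\kappa^{(1)}$ descend to $\widehat\Gamma$, and $(T,C)\mapsto(\widetilde B,C)$ induces an isomorphism of possibly singular curves*
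$$\iota:\widehat\Gamma\to\widetilde\Gamma,\qquad \tilde s\circ\iota=s^{(1)},\qquad\tilde\kappa\circ\iota=\kappa^{(1)}.$$

**(d)** *The addition maps of $\Gamma^{(0)}$, $\Gamma^{(1)}$ and $\widetilde\Gamma$ have degrees $N+1$, $N$ and $N/2$.*

**(e)** *No other value of $\widetilde B$ gives the monodromy in (b). The function $\kappa^{(1)}$ generates the function field of $\widehat\Gamma$ over that of $E$, and $\iota$ is the only isomorphism with the compatibilities in (c).*

### Previous work

Parts (a)–(d) contain Theorems 1.1–1.5 and Corollary 1.9 of Kuo and Liang [KL]. Their central result is the correspondence (b)–(c). The case $n=1$ was treated earlier by Kuo, Liang and Wu [KLW].

The even degree is due to Chen, Kuo and Lin [CKL1], and the total degree $2N+1$ to Chou, Wang and Wu [CWW]. Lin and Wang [LW] proved that the Lamé degree is $N/2$ and that $\tilde\kappa$ is a primitive element. For the determination of $\widetilde B$ by the monodromy, see [LW, CKL3].

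The only proof of the full correspondence that I know is the one in [KL, §§2–7]. It has five stages:

1. Log-freeness at $0$ is proved by a dimension count on the Hermite–Halphen equations, with a separate analysis of exceptional $p$.
2. The degree is computed by letting $p\to0$ and using the known Lamé degree.
3. Isomonodromic deformations in $\tau$ are ruled out.
4. The minimal polynomial of $\kappa$ is identified with that of [LW].
5. The resulting isomorphism is continued to singular spectral curves.

After these stages, [KL, Proposition 7.4] exhibits the operator $y\mapsto f^{-1/2}(y'-Ty)$ and computes its effect on Wronskians and monodromy. The operator, and the resulting proof of (b), are theirs. They describe it as one that "realizes, but does not generate" the spectral theory. Creating apparent singularities by differentiating solutions is an older device; see [SSIR].

### What is new

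The contribution here is the proof, which removes all five stages.

* The operator itself proves log-freeness at $0$. Its target equation is identified from principal parts alone (§2).
* One identity, (10), shows that the operator carries the normalized product of solutions of one equation to that of the other. This gives (c) at every point, including branch points and singular points (§4).
* All three degrees come from the residues of $\kappa\,ds$ (§5). This replaces the degenerations in [CKL1, KL] and the theorem of the cube in [LW]. The idea is modelled on Krichever's elliptic spectral curves and the tangential covers of Treichib and Verdier [Kr, TV].

No result of these papers is assumed. We use only the Frobenius method and textbook facts about elliptic functions and compact Riemann surfaces. The further topics of [KL, Theorems 1.6–1.8] are not treated here.

## 2. Proof of (a) and (b)

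Put
$$g=\frac{f'}{2f}=\tfrac12\big(\zeta(z+p)+\zeta(z-p)\big)-\zeta(z).$$
Then
$$g(\pm p+x)=\frac1{2x}\pm\alpha+O(x),\qquad g(z)=-\frac1z+O(z).\tag{3}$$

**The points $\pm p$.** Suppose $q=\frac3{4x^2}+\frac rx+b+O(x)$. Substituting $w=x^{-1/2}(1+c_1x+\cdots)$ gives $c_1=-r$, and then the single obstruction $rc_1+b=0$. So the point is log-free exactly when $b=r^2$.

Let $b_\pm$ be the constant terms of (1) at $\pm p$. The two conditions are $b_+=T_2^2$ and $b_-=T_1^2$. The first determines $B$. The odd part of $q$ is $(T_1+T_2)g$, so (3) gives $b_+-b_-=2\alpha(T_1+T_2)$. The second condition therefore becomes
$$T_2^2-T_1^2=2\alpha(T_1+T_2),$$
which is the equation in (a). It remains to show that both lines are log-free at $0$.

**The even line.** If a potential $Nz^{-2}+\cdots$ is even, there is a solution $z^{-n}\sum_{k\ge0} c_kz^{2k}$ with $c_0=1$. Indeed, the recursion divides only by $2k(2k-2n-1)$ with $k\ge1$, which is never zero. This settles the even line. It also shows that all solutions of $L(\widetilde B)$ are meromorphic on $\mathbb C$.

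**The non-even line.** Under (2), the Lamé equation reads $y''=(T^2+Nf)y$. With $u=y'-Ty$, it becomes
$$y'=Ty+u,\qquad u'=Nfy-Tu.\tag{4}$$
The second equation shows that $y\mapsto u$ is injective. Put $w=f^{-1/2}u$, $v=f^{1/2}y$ and $H=T+g$. Then
$$w'=-Hw+Nv,\qquad v'=Hv+fw.$$
Differentiating the first equation gives $w''=q^{(1)}w$, where
$$q^{(1)}=(T+g)^2-g'+Nf.\tag{5}$$

By (3), this elliptic function has principal part $\frac3{4x^2}+\frac{T\pm\alpha}x$ at $\pm p$ and leading term $N/z^2$ at $0$. Its difference from (1), with $(T_1,T_2)=(T-\alpha,T+\alpha)$, has at most one simple pole on $E$ and so is constant. Thus $q^{(1)}$ has the form (1).

The functions $f^{-1/2}(y'-Ty)$ form a two-dimensional space of solutions without logarithms. Hence (5) is the log-free potential on the non-even line, which proves (a).

The isomorphism $y\mapsto f^{1/2}w=y'-Ty$ commutes with translations, which proves (b). ∎

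## 3. Spectral curves

This section recalls the standard construction, with proofs. It applies to the Lamé, even and non-even families, with parameter $t=\widetilde B$, $A$ and $T$ respectively.

For the even family, the condition $b_+=A^2$ gives
$$q^{(0)}=A^2+A\big(\zeta(z+p)-\zeta(z-p)-\zeta(2p)\big)+Nf+\tfrac34\big(\wp(z+p)+\wp(z-p)-\wp(2p)\big).\tag{6}$$
So in each family, $q$ is a monic polynomial in $t$ whose coefficients are elliptic functions of $z$.

**Lemma.** *There is a unique monic polynomial $\Phi(z;t)$ in $t$, with elliptic coefficients, that for every $t\in\mathbb C$ is a product of two nonzero solutions of $w''=qw$.*

*Proof.* The solutions of
$$\Phi'''-4q\Phi'-2q'\Phi=0\tag{7}$$
are the quadratic forms in a basis of solutions of $w''=qw$. Binary quadratic forms factor, so these are exactly the products of two solutions.

Fix $t$. The two period matrices commute, and they have determinant $1$ because Wronskians are constant. So they have either a common eigenbasis or a common eigenvector with eigenvalues $\pm1$. In both cases (7) has a nonzero elliptic solution, with poles bounded by $2n[0]+[p]+[-p]$.

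On the finite-dimensional space of elliptic functions with this pole bound, (7) is a homogeneous linear system with entries polynomial in $t$. It has a nonzero solution for every $t$. Hence it has one over $\mathbb C(t)$, and so over $\mathbb C[t]$.

For any solution of (7) that is polynomial in $t$, the top power of $t$ in (7) shows that its leading coefficient is independent of $z$. Among those with elliptic coefficients, choose a monic one $\Phi$ of least degree. By division with remainder, all the others lie in $\mathbb C[t]\Phi$. Also $\Phi(\cdot\,;t_0)\not\equiv0$ for every $t_0$, since otherwise we could divide by $t-t_0$. No other monic multiple of $\Phi$ has this property. ∎

Up to a constant factor, $\Phi$ is therefore the primitive polynomial solution of (7) used in [CKL1, KL]. In the Lamé case it is Hermite's [WW, §23.7].

Write $\Phi=\psi\psi^*$ as a product of solutions. Put $C=\frac12W(\psi,\psi^*)$, where $W(a,b)=a'b-ab'$. Differentiating $\Phi$ gives
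$$\psi'\psi^{*\prime}=\tfrac12\Phi''-q\Phi,\qquad \frac{\psi'}\psi=\frac{C+\frac12\Phi'}\Phi,\qquad C^2=q\Phi^2+\tfrac14\Phi'^2-\tfrac12\Phi\Phi''=:Q(t).\tag{8}$$
The *spectral curve* is $\Gamma=\{(t,C):C^2=Q(t)\}$. Our $Q$ is monic; [KL, §3] writes $iC$ for our $C$.

Exchanging $\psi$ and $\psi^*$ changes the sign of $C$. So each point of $\Gamma$ determines a solution $\psi$ up to a constant factor. This is its *Baker–Akhiezer function*.

Let $u=f^{1/2}\psi$, or $u=\psi$ in the Lamé case. By (8), $u'/u$ is elliptic. Hence $u(z+\omega_j)=\lambda_ju(z)$ for constants $\lambda_j$, the *multipliers*. Such a function has equally many zeros and poles on $E$, so $\psi$ must have exponent $-n$ at $0$. The product formula for these functions gives
$$u=\text{const}\cdot e^{cz}\prod_i\frac{\sigma(z-a_i)}{\sigma(z)},$$
with $n+1$ factors, or $n$ in the Lamé case. The *addition map* and the function $\kappa$ are
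$$s=\sum_i a_i,\qquad \kappa=\zeta(s)-c.$$
(In the Lamé case $c=\sum\zeta(a_i)$, since $\psi$ has no term $z^{1-n}$.)

The transformation law of $\sigma$ gives
$$c\,\omega_j-s\,\eta_j\equiv\log\lambda_j\equiv\int_{\gamma_j}\frac{u'}u\,dz\pmod{2\pi i}.\tag{9}$$
Here $\gamma_j$ is a path from a point $z_0$ to $z_0+\omega_j$ that avoids the singularities and the zeros of $\Phi$.

By Legendre's relation $\tau\eta_1-\eta_2=2\pi i$, the linear map $(s,c)\mapsto(c\omega_j-s\eta_j)_{j=1,2}$ is invertible. It carries $\mathbb Z(\omega_1,\eta_1)+\mathbb Z(\omega_2,\eta_2)$ onto $(2\pi i\mathbb Z)^2$. This has two consequences.

* The multipliers determine $s\in E$ and $\kappa\in\mathbb P^1$. The converse holds when $s\ne0$ in $E$.
* By (8) and (9), $s$ and $c$ can be chosen locally holomorphic on $\Gamma$.

## 4. Proof of (c)

Fix $T$, let $\widetilde B$ be given by (2), and let $(\widetilde B,C)\in\widetilde\Gamma$. Write
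$$\widetilde\Phi=yy^*,\qquad W(y,y^*)=2C.$$
Put $u=y'-Ty$ and $u^*=y^{*\prime}-Ty^*$. By §2,
$$\psi=(-Nf)^{-1/2}u,\qquad \psi^*=(-Nf)^{-1/2}u^*$$
are nonzero solutions of the non-even equation.

The first formula in (8), with $q=T^2+Nf$, gives
$$uu^*=y'y^{*\prime}-T\widetilde\Phi'+T^2\widetilde\Phi=\tfrac12\widetilde\Phi''-T\widetilde\Phi'-Nf\widetilde\Phi.$$
The system (4) gives
$$W(u,u^*)=Nf\,(yu^*-uy^*)=-Nf\,W(y,y^*).$$
Therefore
$$\psi\psi^*=\widetilde\Phi+\frac{2T\widetilde\Phi'-\widetilde\Phi''}{2Nf},\qquad W(\psi,\psi^*)=2C.\tag{10}$$

Now $\widetilde\Phi$ is a monic polynomial in $T^2$, and its $z$-derivatives have lower degree in $T^2$. So the expression for $\psi\psi^*$ in (10) is monic in $T$. Its coefficients are elliptic, and for every $T$ it is a product of two nonzero solutions. By the Lemma, it equals $\Phi^{(1)}$.

The second identity in (10) now gives
$$Q^{(1)}(T)=C^2=\widetilde Q\big(T^2-N\wp(p)\big),$$
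and it shows that $\psi$ is the Baker–Akhiezer function of $(T,C)$. With $X=T^2$, the quotient $\widehat\Gamma$ is the curve $C^2=\widetilde Q(X-N\wp(p))$. The map $\iota$ is the translation $(X,C)\mapsto(X-N\wp(p),C)$. It is therefore an isomorphism, and it extends to the point at infinity.

Finally, $u=y'-Ty$ has the same multipliers as $y$. So $s$ and $\kappa$ take the same values at $(T,C)$ and at $(\widetilde B,C)$. ∎

## 5. Proof of (d)

Both generalized families have the form
$$q=(t+h)^2+V,$$
with $h$ and $V$ elliptic and independent of $t$.

* In the non-even family, (5) gives $h=g$ and $V=N\wp-g'+\text{const}$.
* In the even family, (6) gives $2h=\zeta(z+p)-\zeta(z-p)-\zeta(2p)$. This $h$ is even and $h(p+x)=-\frac1{2x}+O(x)$. Hence $h^2=\frac14(\wp(z+p)+\wp(z-p))+\text{const}$, and
$$V=N\wp(z)+\tfrac12\big(\wp(z+p)+\wp(z-p)\big)+\text{const}.$$

In both cases there is a constant $\nu$ such that
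$$\int_{\gamma_j}V\,dz=\nu\omega_j-\mu\eta_j,\qquad \mu=\begin{cases}N&\text{(non-even)},\\ N+1&\text{(even)}.\end{cases}$$
We show that $\deg s=\mu$.

**Expansion at infinity.** Let $\overline\Gamma$ be the compactified normalization of $\Gamma$, and let $d=\deg_t\Phi$. By (8), $Q$ is monic of degree $2d+2$. So $\overline\Gamma$ has two points $\infty_\pm$ at infinity. At each of them $1/t$ is a local coordinate, and $C=\pm t^{d+1}(1+O(1/t))$.

Fix paths $\gamma_j$ avoiding the singularities. Since $\Phi$ is monic, it has no zeros near these paths when $|t|$ is large. By (8), $\phi=\psi'/\psi$ has a Laurent expansion
$$\phi=\pm t+\phi_0+\phi_1t^{-1}+\cdots$$
that converges uniformly for $z$ near the paths. Comparing coefficients in $\phi'+\phi^2=(t+h)^2+V$ gives
$$\phi_0=\pm h,\qquad \phi_1=\tfrac12(\pm V-h').$$
Since $u'/u=\phi+g$, formula (9) becomes
$$c\,\omega_j-s\,\eta_j=\pm t\,\omega_j+\int_{\gamma_j}(g\pm h)\,dz\pm\frac{\nu\omega_j-\mu\eta_j}{2t}+O(t^{-2}).$$
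Solving these two linear equations gives convergent expansions
$$c=\pm t+O(1),\qquad s=s_\pm\pm\frac\mu{2t}+O(t^{-2}),\tag{11}$$
with constants $s_\pm$. In the non-even case $g\pm h$ is $f'/f$ or $0$. Its integrals lie in $2\pi i\mathbb Z$, so $s_\pm=0$ in $E$, as in [KL].

Thus $s$ extends holomorphically to $\overline\Gamma$ and is nonconstant near $\infty_\pm$. In particular $\overline\Gamma$ is connected: otherwise it would consist of two copies of $\mathbb P^1$, and every holomorphic map $\mathbb P^1\to E$ is constant. By (11), $\kappa$ is meromorphic on $\overline\Gamma$.

**The residue count.** Consider the meromorphic differential
$$\kappa\,ds=\zeta(s)\,ds-c\,ds.$$
At any point, the residue of $\zeta(s)\,ds$ is the multiplicity of that point in the fibre $s^{-1}(0)$. The form $c\,ds$ is holomorphic at finite points. By (11), it has residue $\mu/2$ at each of $\infty_\pm$. The residue theorem gives
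$$\deg s-\mu=0.$$

This proves the first two degree formulas. By (c), $s^{(1)}$ is the composite of the double cover $\Gamma^{(1)}\to\widetilde\Gamma$ with $\tilde s$. Hence $\deg\tilde s=N/2$. ∎

## 6. Proof of (e)

The argument is a variant of the product-of-solutions method of [LW, §2].

**The monodromy determines $\widetilde B$.** Suppose $L(B_1)$ and $L(B_2)$ have equivalent period monodromy. Consider the linear maps $R$ from the first solution space to the second that commute with translations. They form a space of dimension at least $2$, because the common centralizer of two commuting $2\times2$ matrices has dimension at least $2$.

Choose a basis $y_0,y_1$ of solutions of $L(B_1)$ with $y_0=O(z^{n+1})$. The requirement $Ry_0=O(z^{n+1})$ is one linear condition, so some $R\ne0$ satisfies it. The function
$$F=y_0\cdot Ry_1-y_1\cdot Ry_0$$
is elliptic, because the period matrices have determinant $1$. It is holomorphic off $\Lambda$ and is $O(z)$ at $0$. Hence $F=0$.

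So $Ry_i=my_i$ for $i=0,1$, with one meromorphic function $m\not\equiv0$. In the identity $W(Ry_0,Ry_1)=m^2W(y_0,y_1)$, both Wronskians are constant. Thus $m$ is constant, $y_0$ solves both equations, and $B_1=B_2$.

**Primitivity and uniqueness of $\iota$.** Take a point $(\widetilde B,C)\in\widetilde\Gamma$ with $2\tilde s\ne0$ in $E$. This excludes only finitely many points. By (9), some multiplier differs from $\pm1$, so the period matrices are simultaneously conjugate to $\operatorname{diag}(\lambda_j,\lambda_j^{-1})$.

The pair $(\tilde s,\tilde\kappa)$ therefore determines the monodromy, and hence $\widetilde B$. It also determines $C$, because $(\widetilde B,-C)$ has the reciprocal multipliers and so maps to $-\tilde s\ne\tilde s$.

Thus $\tilde\kappa$ separates the points of a general fibre of $\tilde s$, and so is a primitive element. By (c), the same holds for $\kappa^{(1)}$ on $\widehat\Gamma$. Any isomorphism compatible with $s$ and $\kappa$ agrees with $\iota$ off a finite set, and hence everywhere. ∎

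**Remark (the zero-divisor model).** In [KL] the addition map is also viewed on the curve $Y^{(i)}$ of divisors $\{a_1,\dots,a_{n+1}\}$ of common eigenfunctions of the period monodromy. Its degree there is the same, because $\Gamma^{(i)}\to Y^{(i)}$ is onto and generically injective.

For surjectivity, the zero and pole count in §3 shows that the solution with exponent $n+1$ at $0$ is never a common eigenfunction. So the monodromy is never scalar, and $\psi,\psi^*$ account for all its eigenlines.

For generic injectivity, two Baker–Akhiezer functions with the same divisor satisfy $\psi_2=\text{const}\cdot e^{kz}\psi_1$. Their potentials then differ by $2k\psi_1'/\psi_1+k^2$. This forces $k=0$ as soon as some $a_i\ne\pm p$. Since $s$ is a finite map, that holds at all but finitely many points.

## References

[CKL1] Z. Chen, T.-J. Kuo, C.-S. Lin, *The geometry of generalized Lamé equation, I*, arXiv:1708.05306.

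[CKL3] Z. Chen, T.-J. Kuo, C.-S. Lin, *The geometry of generalized Lamé equation, III: One-to-one of the Riemann–Hilbert correspondence*, arXiv:2009.00840.

[CWW] Y.-C. Chou, C.-L. Wang, P.-S. Wu, *A theory of generalized Lamé curves*, arXiv:2604.21880.

[KL] T.-J. Kuo, X. Liang, *Componentwise geometry and monodromy of generalized Lamé equations*, arXiv:2608.22243.

[KLW] T.-J. Kuo, X. Liang, P.-H. Wu, *Monodromy equivalence for Lamé-type equations I: Finite-gap structures and cone spherical metrics*, arXiv:2508.20486.

[Kr] I. M. Krichever, *Elliptic solutions of the Kadomtsev–Petviashvili equation and integrable systems of particles*, Funct. Anal. Appl. 14 (1980).

[LW] C.-S. Lin, C.-L. Wang, *Mean field equations, hyperelliptic curves and modular forms: II*, arXiv:1502.03295.

[SSIR] S. Yu. Slavyanov, D. A. Satco, A. M. Ishkhanyan, T. A. Rotinyan, *Generation and removal of apparent singularities in linear ordinary differential equations with polynomial coefficients*, arXiv:1606.01476.

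[TV] A. Treibich, J.-L. Verdier, *Solitons elliptiques*, in The Grothendieck Festschrift, Vol. III, Birkhäuser, 1990.

[WW] E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
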